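\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bff}{{\boldsymbol f}}
\newcommand{\bF}{{\boldsymbol F}}
\newcommand{\bX}{{\boldsymbol X}}
\newcommand{\bY}{{\boldsymbol Y}}
\newcommand{\bZ}{{\boldsymbol Z}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bnu}{{\boldsymbol \nu}}
\newcommand{\bxi}{{\boldsymbol \xi}}
\newcommand{\brho}{{\boldsymbol \rho}}
\newcommand{\bphi}{{\boldsymbol \varphi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

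\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Regular $1$-harmonic flow by energy methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Giacomelli, {\L}asica and Moll on local
existence of the $1$-harmonic flow with Lipschitz data. The domain is any
bounded convex open set and the target is any complete submanifold of a
Euclidean space with sectional curvature bounded above. The existence time and
the Lipschitz bound are those of the original proof. Approximate solutions are
built by the Galerkin method and have only two square integrable space
derivatives. No existence or regularity theory for parabolic systems is used.
\end{abstract}

\tableofcontents

\section{Introduction}
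Fix a smooth, connected, complete Riemannian manifold $(\N,g)$ without boundary,
isometrically embedded in $\R^N$, and a bounded Lipschitz domain
$\Omega\subset\R^m$. For $\bp\in\N$, let $\pi_\bp$ and $\pi^\perp_\bp$ be the
orthogonal projections of $\R^N$ onto $T_\bp\N$ and $T_\bp\N^\perp$. The
$1$-harmonic flow is the $L^2$-gradient flow of $\int_\Omega|\nabla\bu|$ among
maps $\bu\colon\Omega\to\N$. Formally, it reads
\begin{equation}\label{flow}
\bu_t=\pi_\bu\Big(\dv\tfrac{\nabla\bu}{|\nabla\bu|}\Big)\ \text{ in }
]0,T[\times\Omega,\qquad
\bnu\cdot\tfrac{\nabla\bu}{|\nabla\bu|}=\boldsymbol 0\ \text{ on }
]0,T[\times\partial\Omega,\qquad \bu(0)=\bu_0,
\end{equation}
where $\bnu$ is the outer unit normal. Vectors and tensors carry their
Euclidean norms, a colon denotes the scalar product in $\R^{m\cdot N}$, and
repeated indices $i,j$ are summed from $1$ to $m$. We use the notion of
solution from \cite[Definition 1]{GLM}.

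\begin{defn}\label{defsol}
Let $T\in]0,\infty]$. A map
$\bu\in W^{1,2}_{loc}([0,T[\times\overline\Omega,\N)$ with
$\nabla\bu\in L^\infty_{loc}([0,T[\times\overline\Omega)$ and $\bu(0)=\bu_0$ is
a regular solution to \eqref{flow} in $[0,T[$ if there is a field
$\bZ=(\bZ_1,\dots,\bZ_m)\in L^\infty(]0,T[\times\Omega,\R^{m\cdot N})$ with
$\dv\bZ\in L^2_{loc}([0,T[\times\overline\Omega)$ such that, almost everywhere,
\begin{gather}
\bu_t=\pi_\bu\dv\bZ,\qquad \bZ_i=\pi_\bu\bZ_i,\qquad|\bZ|\le1,\label{sol1}\\
\bZ:\nabla\bu=|\nabla\bu|,\label{sol2}
\end{gather}
and the normal trace of $\bZ$ vanishes, that is, for a.\,e.\;$t\in]0,T[$,
\begin{equation}\label{sol3}
\int_\Omega(\bphi\cdot\dv\bZ+\nabla\bphi:\bZ)=0\quad\text{for all }
\bphi\in W^{1,2}(\Omega,\R^N).
\end{equation}
\end{defn}

With $\mathcal R$ the curvature tensor of $\N$, put
\[
K_\N=\sup\{\bX\cdot\mathcal R_\bp(\bX,\bY)\bY\colon\ \bp\in\N,\
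\bX,\bY\in T_\bp\N,\ |\bX|,|\bY|\le1\}\in[0,\infty].
\]
This is the positive part of the supremum of the sectional curvature. Our aim
is to prove the following result.

\begin{thm}[Giacomelli, {\L}asica, Moll]\label{main}
Let $\Omega$ be convex and $K_\N<\infty$. Let
$\bu_0\in W^{1,\infty}(\Omega,\N)$, $L=\|\nabla\bu_0\|_{L^\infty}$ and
$T_\dagger=(K_\N L)^{-1}\in]0,\infty]$. Then \eqref{flow} has a regular solution
in $[0,T_\dagger[$ such that, for every $t\in[0,T_\dagger[$,
\begin{gather}
\int_\Omega|\nabla\bu(t)|+\int_0^t\!\!\int_\Omega|\bu_t|^2
\le\int_\Omega|\nabla\bu_0|,\label{energy}\\
\|\nabla\bu(t)\|_{L^\infty}\le\frac{L}{1-K_\N Lt}.\label{lip}
\end{gather}
\end{thm}

This is \cite[Theorem 2]{GLM}, together with the existence time and the
gradient bound found in its proof. The hypothesis made there that $\N$ is
closed in $\R^N$ will not be needed. Thus the case $K_\N=0$ also gives the
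global existence and the Lipschitz bound in \cite[Theorem 4]{GLM}. We do not
revisit the results of \cite{GLM} on uniqueness, extinction and Riemannian
domains.

\begin{remark}
In \cite{GLM} the energy inequality is printed with an essential supremum over
$t$ in the first term and the whole time interval in the second. It has to be
read as \eqref{energy}, which is the form its authors use in \cite{GLM2}. Taken
literally it would force $\bu_t\equiv\boldsymbol 0$, because
$\int_\Omega|\nabla\bu_0|\le\liminf_{t\to0}\int_\Omega|\nabla\bu(t)|$.
\end{remark}

Lipschitz solutions were first obtained by Giga, Kashima and Yamazaki
\cite{GKY}, for small data on a flat torus. For solutions of bounded variation
with special targets or domains, see \cite{GMM,GLM2}. The only earlier proof of
Theorem \ref{main} that we know of is the one in \cite{GLM}. It rests on a
pointwise Bochner identity, and so requires approximate solutions of class
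$C^{3+\alpha}$ up to the boundary. To get them, $\N$ is made totally geodesic
for a new metric on $\R^N$, and the datum is smoothed subject to two
compatibility conditions. The regularized system is then solved by the theorem
of Acquistapace and Terreni \cite{AT}, and the solution is improved and
continued by the Schauder and $L^q$ theory of parabolic systems \cite{LSU}.
Three successive limits conclude the proof.

We avoid all of these constructions. The main point is that the maximum
principle for $|\nabla\bu|$ already holds for solutions with two derivatives in
$L^2$, whether or not they take values in $\N$ (Lemma \ref{maxprinciple}). Once
the second fundamental form term is cut off, such solutions are provided by the
Galerkin method, starting from $\bu_0$ itself. We then use the maximum principle
twice. A crude application shows that the cut-off cannot become active
abruptly. While it is inactive the solution stays on $\N$, and a sharp
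application keeps the solution at a fixed distance from the region where the
cut-off acts. Hence it never acts, and a single limit finishes the proof.

Several ingredients are borrowed. The plan of regularizing and bounding the
gradient, the curvature computation in Lemma \ref{bounds} and the way $\bZ$ is
identified in the limit come from \cite{GLM}. For scalar, unconstrained
minimization problems, {\L}asica and Rybka \cite{LR} add a small quadratic term
to the energy, smooth the domain at the same time, and estimate convex functions
of the gradient of $W^{2,2}$ solutions; we do likewise. Lemma \ref{convexity}
relies on a classical identity \cite[Theorem 3.1.1.1]{Grisvard}, and
inequalities of this type underlie the gradient bounds of Cianchi and Maz'ya
\cite{CM} for elliptic systems on convex domains. The argument keeping the
solution on $\N$ is the usual one for the harmonic map flow \cite{ES,LW}. All of
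these steps are proved below.

In section \ref{sec-app} we estimate and solve a regularized system on a smooth
convex domain. In section \ref{sec-exist} we pass to the limit and obtain
Theorem \ref{main}.

\section{The approximate system}\label{sec-app}
Throughout this section $\eps>0$ is fixed, $\Omega$ is bounded, convex and
smooth, $K_\N<\infty$, and $\bu_0\colon\overline\Omega\to\N$ is a Lipschitz map
with $|\nabla\bu_0|\le L$. To an $\R^N$-valued map $\bu$ we associate
\[
v=\sqrt{\eps^2+|\nabla\bu|^2},\qquad a=\eps+\frac1v,\qquad \bZ=a\nabla\bu,
\qquad \D=a|\nabla^2\bu|^2-\frac{|\nabla v|^2}{v},
\]
and, if $\bu$ depends on time, $\Lambda(t)=\|\nabla\bu(t)\|_{L^\infty}$. We have
\begin{equation}\label{kato}
v\,\partial_jv=\partial_i\bu\cdot\partial_{ij}\bu,\qquad\text{hence}\qquad
|\nabla v|\le|\nabla^2\bu|\quad\text{and}\quad\D\ge\eps|\nabla^2\bu|^2.
\end{equation}
We write $H^k=W^{k,2}(\Omega,\R^N)$ and
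\[
H^2_\nu=\{\bw\in H^2\colon\bnu\cdot\nabla\bw=\boldsymbol 0\text{ on }
\partial\Omega\},\qquad W_T=L^2(0,T;H^2_\nu)\cap W^{1,2}(0,T;L^2).
\]
By an \emph{approximate solution} in $[0,T]$ we mean a map
$\bu\in W_T\cap C([0,T]\times\overline\Omega,\N)$ with $\nabla\bu$ bounded and
\begin{equation}\label{approx}
\bu_t=\pi_\bu\dv\bZ\quad\text{a.\,e.\ in }]0,T[\times\Omega,\qquad\bu(0)=\bu_0.
\end{equation}

Two standard facts about these spaces will be used.
\begin{itemize}
\item Let $V_k$ consist of the maps whose components are linear combinations of
the first $k$ eigenfunctions of the Neumann Laplacian, and let $P_k$ be the
$L^2$-orthogonal projection onto $V_k$. Then
$V_k\subset C^\infty(\overline\Omega)\cap H^2_\nu$, and $P_k$ converges strongly
to the identity on each of $L^2$, $H^1$, $H^2_\nu$. (This is the spectral
theorem, as the Neumann Laplacian has domain $H^2_\nu$ and form domain $H^1$.)
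Consequently $P_k\bu\to\bu$ in $W_T$ for $\bu\in W_T$.
\item $W_T$ embeds continuously in $C([0,T];H^1)$
\cite[Chapter 1, Theorem 3.1]{LM} and, by the Aubin--Lions lemma, compactly in
$L^2(0,T;H^1)$ \cite[Chapter 1, Theorem 5.1]{Lions}.
\end{itemize}

Call $h\in C^\infty(\R)$ \emph{admissible} if $h'(s)$ and $sh''(s)$ are bounded.
Given such $h$, a Lipschitz function $\mu$ on $[0,T]$ and $\bu\in W_T$, put
$b=h'(|\nabla\bu|^2-\mu)$. The map $\bxi\mapsto h'(|\bxi|^2-\mu(t))\bxi$ has
bounded derivative, uniformly in $t$. By dominated convergence,
$\bu\mapsto b\nabla\bu$ is therefore continuous from $L^2(0,T;H^2)$ to
$L^2(0,T;H^1)$. It follows that $b\nabla\bu$ has zero normal trace, and that
\begin{equation}\label{chain}
\ddt\int_\Omega h(|\nabla\bu|^2-\mu)
=-\int_\Omega\big(2\dv(b\nabla\bu)\cdot\bu_t+\mu'b\big)
\end{equation}
holds in integrated form between any two times. Indeed, both claims are clear
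for $P_k\bu$ and pass to the limit. Note that $\bZ=2h'(|\nabla\bu|^2)\nabla\bu$
for an admissible $h$ with $h(s)=\sqrt{\eps^2+s}+\frac\eps2s$ for $s\ge0$.

\subsection{Uniform bounds}
Convexity of $\Omega$ enters through the following inequality.

\begin{lemma}\label{convexity}
Let $\bu\in H^2_\nu$ and $b=h'(|\nabla\bu|^2)$, where $h$ is admissible and
$h',h''\ge0$. Then
\[
\int_\Omega\dv\bZ\cdot\dv(b\nabla\bu)\ge\int_\Omega b\,\D.
\]
\end{lemma}
\begin{proof}
Let $\bY=b\nabla\bu$. If $\bu$ is smooth in $\overline\Omega$, then
\[
\dv\bZ\cdot\dv\bY-\partial_j\bZ_i\cdot\partial_i\bY_j
=\partial_j(\bY_j\cdot\dv\bZ)-\partial_i(\bY_j\cdot\partial_j\bZ_i).
\]
On $\partial\Omega$ we have $\nu_j\bY_j=\boldsymbol 0$ and
$\nu_i\bZ_i=\boldsymbol 0$. By the first equality $\bY_j\cdot\partial_j$
involves only tangential derivatives. Applying it to the second gives
$-\nu_i\bY_j\cdot\partial_j\bZ_i=\partial_j\nu_i\,\bY_j\cdot\bZ_i$, for any
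smooth extension of $\bnu$. Thus
\[
\int_\Omega\big(\dv\bZ\cdot\dv\bY-\partial_j\bZ_i\cdot\partial_i\bY_j\big)
=\int_{\partial\Omega}ab\,\partial_j\nu_i\,\partial_i\bu\cdot\partial_j\bu\ge0,
\]
since, by convexity, $\nabla\bnu$ is non-negative on vectors tangent to
$\partial\Omega$. Approximating by $P_k\bu$, we see that the left-hand side is
non-negative for every $\bu\in H^2_\nu$. Next, with
$c=2v\,h''(|\nabla\bu|^2)\ge0$,
\[
\partial_j\bZ_i=a\,\partial_{ij}\bu-v^{-2}\partial_jv\,\partial_i\bu,\qquad
\partial_i\bY_j=b\,\partial_{ij}\bu+c\,\partial_iv\,\partial_j\bu.
\]
Multiplying and using \eqref{kato}, we get
\[
\partial_j\bZ_i\cdot\partial_i\bY_j
=b\,\D+c\big(av|\nabla v|^2-v^{-2}|\partial_iv\,\partial_i\bu|^2\big)\ge b\,\D,
\]
because $av\ge1$ and $|\partial_iv\,\partial_i\bu|\le v|\nabla v|$.
\end{proof}

Stampacchia's truncation method now yields a maximum principle for the
gradient. The manifold plays no role in it.

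\begin{lemma}\label{maxprinciple}
Let $\bu\in W_T$ satisfy $\bu_t=\dv\bZ+\bff$ with $\bff\in L^2(0,T;H^1)$. Suppose
that $\nabla\bu:\nabla\bff\le\D+\gamma(t)$ a.\,e., where
$\gamma\in L^\infty(0,T)$. Then
\[
\Lambda(t)^2\le\Lambda(s)^2+2\int_s^t\gamma\qquad\text{for }0\le s\le t\le T.
\]
\end{lemma}
\begin{proof}
Fix $s$ with $\Lambda(s)<\infty$ and denote the right-hand side by $\mu(t)$. Let
$h=0$ on $]-\infty,0]$ and $h'(r)=e^{-1/r}$ for $r>0$. This function and its
translates satisfy the assumptions of Lemma \ref{convexity}. We insert the
equation in \eqref{chain}, apply that lemma to the term with $\dv\bZ$ and
integrate the term with $\bff$ by parts:
\[
\ddt\int_\Omega h(|\nabla\bu|^2-\mu)
\le2\int_\Omega b\,(\nabla\bu:\nabla\bff-\D-\gamma)\le0.
\]
The integral on the left is non-negative and vanishes at time $s$. So it
vanishes at every time $t\ge s$, which means that $|\nabla\bu(t)|^2\le\mu(t)$
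a.\,e.
\end{proof}

We turn to the constraint. By the tubular neighbourhood theorem
\cite[Theorem 6.24]{Lee}, there are an open set $U\supset\N$ in $\R^N$ and a
smooth retraction $\Pi\colon U\to\N$ such that
$\by-\Pi(\by)\perp T_{\Pi(\by)}\N$ for $\by\in U$ and $D\Pi(\bp)=\pi_\bp$ for
$\bp\in\N$. Put $\A_\by=-D^2\Pi(\by)$. If a Lipschitz map
$\bu\colon\overline\Omega\to\N$ belongs to $H^2$, differentiating
$\bu=\Pi(\bu)$ twice gives
\begin{equation}\label{normal}
\pi_\bu^\perp\partial_{ij}\bu=-\A_\bu(\partial_i\bu,\partial_j\bu),
\qquad\text{hence}\qquad
\pi_\bu\dv\bZ=\dv\bZ+a\,\A_\bu(\partial_i\bu,\partial_i\bu).
\end{equation}
On tangent vectors $\A_\bp$ is, up to sign, the second fundamental form of $\N$.
By the Gauss equation,
\begin{equation}\label{gauss}
\A_\bp(\bX,\bX)\cdot\A_\bp(\bY,\bY)-|\A_\bp(\bX,\bY)|^2\le K_\N|\bX|^2|\bY|^2
\qquad\text{for }\bX,\bY\in T_\bp\N.
\end{equation}
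Finally, let $\ell_\eps\colon[0,T_\eps[\to[0,\infty[$ be the maximal solution to
\[
\ell_\eps'=K_\N(\ell_\eps^2+\eps\ell_\eps^3),\qquad\ell_\eps(0)=L.
\]

\begin{lemma}\label{bounds}
Let $\bu$ be an approximate solution in $[0,T]$, $T<T_\eps$. For $t\in[0,T]$ and
$\bx\in\overline\Omega$,
\begin{gather}
\int_\Omega|\nabla\bu(t)|+\int_0^t\!\!\int_\Omega|\bu_t|^2
\le\int_\Omega\big(|\nabla\bu_0|+\eps+\eps L^2\big),\label{b1}\\
\Lambda(t)\le\ell_\eps(t),\label{b2}\\
\dist_g\big(\bu(t,\bx),\bu_0(\overline\Omega)\big)\le
r_\eps(t):=\ell_\eps(t)\diam\Omega+\sqrt{t(L+\eps+\eps L^2)}.\label{b3}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{chain} and \eqref{approx},
\[
\ddt\int_\Omega\Big(v+\frac\eps2|\nabla\bu|^2\Big)
=-\int_\Omega\dv\bZ\cdot\bu_t=-\int_\Omega|\bu_t|^2,
\]
which implies \eqref{b1}.

Write $\A_{ij}=\A_\bu(\partial_i\bu,\partial_j\bu)$. By \eqref{normal},
$\bu_t=\dv\bZ+\bff$, where $\bff=a\A_{ii}\in L^2(0,T;H^1)$ is normal to $\N$.
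Differentiating $\partial_j\bu\cdot\bff=0$, we find
\[
\nabla\bu:\nabla\bff=-\Delta\bu\cdot\bff=a\,\A_{ii}\cdot\A_{jj}.
\]
As $\partial_i\bu$ is tangent to $\N$, the identity in \eqref{kato} gives
$|\nabla v|\le|\pi_\bu\nabla^2\bu|$. Therefore
$\D\ge a|\pi^\perp_\bu\nabla^2\bu|^2=a\,\A_{ij}\cdot\A_{ij}$, and by
\eqref{gauss}
\[
\nabla\bu:\nabla\bff-\D\le aK_\N|\nabla\bu|^4\le K_\N(\Lambda^3+\eps\Lambda^4).
\]
Lemma \ref{maxprinciple} yields
$\Lambda(t)^2\le L^2+2K_\N\int_0^t(\Lambda^3+\eps\Lambda^4)$, while $\ell_\eps$
satisfies the corresponding equality. Both functions are bounded on $[0,T]$, so
Gronwall's lemma applied to $(\Lambda^2-\ell_\eps^2)_+$ proves \eqref{b2}.

For a.\,e.\;$\bx'\in\Omega$, the curve $\bu(\cdot,\bx')$ joins $\bu_0(\bx')$ to
$\bu(t,\bx')$ in $\N$ and has length $\int_0^t|\bu_t(\cdot,\bx')|$. By
\eqref{b1} and the Cauchy--Schwarz inequality, the mean of these lengths is at
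most the square root in \eqref{b3}. Choose a curve no longer than the mean and
continue it by the image under $\bu(t)$ of the segment $[\bx',\bx]$. In view of
\eqref{b2}, this proves \eqref{b3}.
\end{proof}

\subsection{Existence for the approximate system}

\begin{prop}\label{existapprox}
For every $T\in]0,T_\eps[$ there is an approximate solution in $[0,T]$.
\end{prop}
\begin{proof}
Let $M=\ell_\eps(T)$ and
$S=\{\bp\in\N\colon\dist_g(\bp,\bu_0(\overline\Omega))\le r_\eps(T)\}$. The set
$S$ is compact by the Hopf--Rinow theorem. Let $S'\subset U$ be a compact
neighbourhood of $S$ in $\R^N$. Choose
$\bF\in C_c^\infty(\R^N\times\R^{m\cdot N},\R^N)$ with
\[
\bF(\by,\bxi)=\Big(\eps+\tfrac1{\sqrt{\eps^2+|\bxi|^2}}\Big)
\A_\by(\bxi_i,\bxi_i)\qquad\text{for }\by\in S',\ |\bxi|\le M+1,
\]
and consider the unconstrained problem
\begin{equation}\label{cut}
\bu_t=\dv\bZ+\bF(\bu,\nabla\bu),\qquad\bu(0)=\bu_0,\qquad\bu\in W_T.
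\end{equation}
Constants in this proof may depend on $\eps$, $\Omega$ and $\bF$.

\medskip
\noindent{\it Step 1. Problem \eqref{cut} has a solution.} Let
$\bu^k\colon[0,T]\to V_k$ solve
\[
\bu^k_t=P_k\big(\dv\bZ^k+\bF(\bu^k,\nabla\bu^k)\big),\qquad\bu^k(0)=P_k\bu_0,
\]
where $\bZ^k$ is associated to $\bu^k$. The right-hand side of this ordinary
differential equation is smooth in $\bu^k$, and its $L^2$ norm is at most
$C(1+\|\nabla^2\bu^k\|_{L^2})$, so the solution exists on all of $[0,T]$. We
multiply by $-\Delta\bu^k\in V_k$. Lemma \ref{convexity} with $b=1$,
\eqref{kato} and the boundedness of $\bF$ give
\[
\frac12\ddt\int_\Omega|\nabla\bu^k|^2+\eps\int_\Omega|\nabla^2\bu^k|^2
\le C\int_\Omega|\nabla^2\bu^k|\le\frac\eps2\int_\Omega|\nabla^2\bu^k|^2+C.
\]
Thus $\nabla^2\bu^k$, and with it $\bu^k_t$, is bounded in
$L^2(]0,T[\times\Omega)$, and $(\bu^k)$ is bounded in $W_T$. A subsequence
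converges to some $\bu$ weakly in $W_T$ and strongly in $L^2(0,T;H^1)$. Then
$\bZ^k\to\bZ$ and $\bF(\bu^k,\nabla\bu^k)\to\bF(\bu,\nabla\bu)$ in $L^2$, as
both nonlinearities are Lipschitz. The bounded sequence $\dv\bZ^k$ therefore
converges weakly in $L^2$ to $\dv\bZ$, and $\bu$ solves \eqref{cut}.

\medskip
\noindent{\it Step 2. A crude gradient bound.} Let
$\bff=\bF(\bu,\nabla\bu)\in L^2(0,T;H^1)$. Since $\bF$ has compact support, the
chain rule, Young's inequality and \eqref{kato} give
\[
\nabla\bu:\nabla\bff\le C(1+|\nabla^2\bu|)\le\D+C_1.
\]
By Lemma \ref{maxprinciple},
\begin{equation}\label{crude}
\Lambda(t)^2\le\Lambda(s)^2+2C_1(t-s)\qquad\text{for }0\le s\le t\le T.
\end{equation}
In particular, the maps $\bu(t)$ are uniformly Lipschitz. They depend
continuously on $t$ in $L^2$, so by the Arzel\`a--Ascoli theorem $\bu$ is
continuous on $[0,T]\times\overline\Omega$.

\medskip
\noindent{\it Step 3. The constraint.} Call $\tau\in[0,T]$ \emph{good} if
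$\bu(t,\overline\Omega)\subset S'$ and $\Lambda(t)\le M+1$ for all
$t\in[0,\tau]$. We claim that $\bu$ is an approximate solution in $[0,\tau]$
whenever $\tau>0$ is good. On this interval
$\bff=-D^2\Pi(\bu)(\partial_i\bu,\bZ_i)$. Hence $\brho=\bu-\Pi(\bu)$ satisfies
\[
\brho_t=(I-D\Pi(\bu))(\dv\bZ+\bff),\qquad
\dv(a\nabla\brho)=(I-D\Pi(\bu))\dv\bZ+\bff,
\]
and $a\nabla\brho=(I-D\Pi(\bu))\bZ$ has zero normal trace. The difference
$\brho_t-\dv(a\nabla\brho)=-D\Pi(\bu)\bff$ lies in $T_{\Pi(\bu)}\N$, so it is
orthogonal to $\brho$. Therefore
\[
\frac12\ddt\int_\Omega|\brho|^2=-\int_\Omega a|\nabla\brho|^2\le0.
\]
As $\brho(0)=\boldsymbol 0$, the map $\bu$ takes values in $\N$ up to time
$\tau$. By \eqref{normal}, equation \eqref{cut} then coincides with
\eqref{approx}, which proves the claim.

\medskip
\noindent{\it Step 4. The cut-off never acts.} If $\tau$ is good, then
$\bu(\tau,\overline\Omega)\subset S$ and $\Lambda(\tau)\le M$. This is evident
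for $\tau=0$, and otherwise follows from Step 3 and Lemma \ref{bounds}. By
\eqref{crude} and the uniform continuity of $\bu$, there is $\delta>0$,
independent of $\tau$, such that $\min(\tau+\delta,T)$ is good as well. Since
$0$ is good, so is $T$, and Step 3 completes the proof.
\end{proof}

\section{Local existence}\label{sec-exist}
We now prove Theorem \ref{main}. We identify $\bu_0$ with its Lipschitz
representative, which maps $\overline\Omega$ into $\N$.\footnote{This is obvious
if $\N$ is closed. In general $\N$ is open in its closure, so
$\bu_0^{-1}(\N)$ is a non-empty, relatively open subset of $\overline\Omega$. A
segment in $\overline\Omega$ cannot leave this set, because a curve of finite
length in the complete manifold $\N$ has its endpoint in $\N$.}

\medskip
\noindent{\it Step 1. Approximation.} Assume that $\boldsymbol 0\in\Omega$ and
write $\Omega=\{\theta<1\}$, where $\theta$ is the Minkowski functional of
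$\Omega$. Its standard mollifications $\theta_k$ are smooth and convex, converge
uniformly to $\theta$, and satisfy $\theta_k\ge\theta$ by Jensen's inequality.
For large $k$ we have $\theta_k(\boldsymbol 0)<1$, so $1$ is a regular value of
$\theta_k$. Thus $\Omega_k=\{\theta_k<1\}\subset\Omega$ are smooth convex
domains, which eventually contain any compact subset of $\Omega$.

By continuous dependence for ordinary differential equations,
$\liminf_{\eps\to0}T_\eps\ge T_\dagger$ and $\ell_\eps(t)\to L/(1-K_\N Lt)$
locally uniformly in $[0,T_\dagger[$. Take a strictly increasing sequence of
positive times $t_k\to T_\dagger$, and $\eps_k\to0^+$ with $T_{\eps_k}>t_k$.
Proposition \ref{existapprox} provides an approximate solution $\bu^k$ on
$[0,t_k]\times\Omega_k$ with parameter $\eps_k$ and datum $\bu_0|_{\Omega_k}$.
Let $\bZ^k$ be the associated field.

Fix $T<T_\dagger$. By Lemma \ref{bounds}, for large $k$ the maps $\bu^k$ send
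$[0,T]\times\Omega_k$ into a fixed compact subset of $\N$. On these cylinders
$\nabla\bu^k$ is bounded in $L^\infty$, $\bu^k_t$ is bounded in $L^2$, and
$|\bZ^k|\le1+\eps_k\ell_{\eps_k}(T)$. By \eqref{normal},
$\dv\bZ^k=\bu^k_t-\A_{\bu^k}(\partial_i\bu^k,\bZ^k_i)$ is bounded in $L^2$ too.

\medskip
\noindent{\it Step 2. The limit.} Extend each of the functions $\bu^k$,
$\bu^k_t$, $\nabla\bu^k$, $\bZ^k$, $\dv\bZ^k$, $\pi_{\bu^k}$ by zero from
$\Omega_k$ to $\Omega$. Rellich's theorem on interior cylinders and a diagonal
argument give a subsequence such that, on $Q_T=]0,T[\times\Omega$ for every
$T<T_\dagger$,
\begin{gather*}
\bu^k\to\bu\in\N\quad\text{and}\quad\pi_{\bu^k}\to\pi_\bu
\quad\text{boundedly a.\,e.},\\
(\bu^k_t,\nabla\bu^k,\bZ^k,\dv\bZ^k)\rightharpoonup
(\bu_t,\nabla\bu,\bZ,\dv\bZ)\quad\text{weakly in }L^2.
\end{gather*}
The weak limits are identified by testing with compactly supported functions.
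These convergences turn $\bu^k_t=\pi_{\bu^k}\dv\bZ^k$,
$\bZ^k_i=\pi_{\bu^k}\bZ^k_i$ and the bound on $|\bZ^k|$ into \eqref{sol1}.

For every $t<T_\dagger$, the maps
$\bu^k(t)=\boldsymbol 1_{\Omega_k}\bu_0+\int_0^t\bu^k_t$ converge weakly in
$L^2(\Omega)$ to $\bu_0+\int_0^t\bu_t$, which is therefore the time-continuous
representative of $\bu$. In particular $\bu(0)=\bu_0$, and the bounded sequence
$\nabla\bu^k(t)$ converges weakly-$*$ in $L^\infty$ to $\nabla\bu(t)$. By lower
semicontinuity, \eqref{b1} and \eqref{b2} imply \eqref{energy} and \eqref{lip}.

\medskip
\noindent{\it Step 3. The boundary condition and the identification of $\bZ$.}
Since $\bZ^k$ has zero normal trace on $\partial\Omega_k$, the identity
\begin{equation}\label{green}
\int_{Q_T}(\bphi\cdot\dv\bZ+\nabla\bphi:\bZ)=0\qquad\text{for }
\bphi\in L^2(0,T;W^{1,2}(\Omega,\R^N))
\end{equation}
holds with $\bZ^k$ in place of $\bZ$. So it holds for $\bZ$, and \eqref{sol3}
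follows. Finally,
\[
\bZ^k:\nabla\bu^k\ge\frac{|\nabla\bu^k|^2}{\sqrt{\eps_k^2+|\nabla\bu^k|^2}}
\ge|\nabla\bu^k|-\eps_k.
\]
Integrating by parts in $\Omega_k$ and then using \eqref{green} with
$\bphi=\bu$, we obtain
\[
\int_{Q_T}|\nabla\bu|\le\liminf_{k\to\infty}\int_{Q_T}\bZ^k:\nabla\bu^k
=-\lim_{k\to\infty}\int_{Q_T}\bu^k\cdot\dv\bZ^k
=-\int_{Q_T}\bu\cdot\dv\bZ=\int_{Q_T}\bZ:\nabla\bu.
\]
As $|\bZ|\le1$, this forces \eqref{sol2}. Thus $\bu$ is a regular solution to
\eqref{flow} in $[0,T_\dagger[$. \qed

\end{document}
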